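\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Normal operators for momentum ray transforms]{Normal operators for momentum ray transforms:\\ inversion by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jathar, Kar, Krishnan and Sharafutdinov found an explicit formula that reconstructs a symmetric $m$-tensor field $f$ on $\R^n$ from $N_m^0f,\dots,N_m^mf$, where $N_m^k$ is the normal operator of the $k$th momentum ray transform. We give a short self-contained proof of their formula for all $m\ge0$ and $n\ge2$. It consists of integrating by parts $m$ times in the Riesz potential of $f$ and passing to polar coordinates.
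\end{abstract}

\maketitle

\section{Introduction}

Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm of $\R^n$. The momentum ray transforms of a symmetric $m$-tensor field $f$ of Schwartz class are the functions
\begin{equation}
I_m^kf(x,\xi)=\int_{\R}t^k\langle f(x+t\xi),\xi^m\rangle\dd t
\qquad\big(|\xi|=1,\ \langle x,\xi\rangle=0,\ k=0,1,\dots\big).
\label{1.1}
\end{equation}
The usual ray transform $I_m^0$ detects only the solenoidal part of $f$. Sharafutdinov introduced the higher momenta and showed that $I_m^0f,\dots,I_m^mf$ determine the whole field \cite[Theorem 2.17.2]{Sh}. A reconstruction algorithm was given by Krishnan, Manna, Sahoo and Sharafutdinov \cite{KMSS}.

One can instead start from the averaged data $N_m^kf=(I_m^k)^*I_m^kf$. Jathar, Kar, Krishnan and Sharafutdinov \cite[Theorem 3.1]{JKKS} proved that
\begin{equation}
f=(-\Delta)^{1/2}\sum_{k=0}^mD_{m,n}^k(N_m^kf)
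\label{1.2}
\end{equation}
with explicit differential operators $D_{m,n}^k$; their sequel \cite{JKKS2} treats the case of fewer momenta. The proof in \cite{JKKS} computes the Fourier transforms of the fields $N_m^kf$ and reduces the resulting system of differential equations for $\widehat f$ to an algebraic system. That system is solved by induction on $m$, through a recurrence in three indices, and the solution is then rearranged by commutator formulas.

The closest other work is that of Agrawal, Krishnan and Sahoo on unique continuation. Their Proposition 4.4 in \cite{AKS}, restated in \cite[Section 2]{IKS}, expresses the Riesz potential of a generalized Saint Venant operator of $f$ through the fields $N_m^kf$. When the Saint Venant operator has order zero, a change of summation indices turns their identity into \eqref{3.4} below. This gives a second route to \eqref{1.2}, which is not the one taken in \cite{JKKS}. It goes through the scalar ray transforms of the components of $f$. These are first written in terms of $x$- and $\xi$-derivatives of the momenta, as in \cite[Theorem 3.1]{KMSS}, which is proved by induction on the rank. The result is averaged over $\xi$, and a higher order integration by parts formula on the sphere is then needed to remove the $\xi$-derivatives.

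Thus neither \eqref{1.2} nor \eqref{3.4} is new. Our contribution is a direct derivation of both. For $v\in\R^n$, we insert the identity $v^m=\frac1{m!}\langle v,\partial_z\rangle^mz^m$ into the Riesz potential
\[
\int_{\R^n}|z|^{1-n}\langle f(x+z),v^m\rangle\dd z
\]
and integrate by parts in $\R^n$. In polar coordinates, the terms of the Leibniz formula are the terms of \eqref{1.2}, and the coefficients in $D_{m,n}^k$ come from the Taylor expansion of $|z|^{1-n}$. There is no system to solve, no induction on the rank, no recurrence, and no differentiation in $\xi$. The Fourier transform is used only to invert the Riesz potential. Everything that we need is proved below.

\section{Basic definitions}

Our notation agrees with that of \cite{JKKS}.

\subsection{Tensor algebra}
Let $S^m$ be the space of complex symmetric $m$-tensors on $\R^n$, with the product $\langle u,w\rangle=u^{i_1\dots i_m}\overline{w_{i_1\dots i_m}}$. Repeated indices are summed, and the position of an index is immaterial. For $v\in\R^n$, the tensor $v^m$ has components $v_{i_1}\cdots v_{i_m}$. A tensor $u\in S^m$ is determined by the polynomial $v\mapsto\langle u,v^m\rangle$.

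The contraction $j_x$ with a vector $x$, the trace $j$, and the symmetric multiplication $i$ by the Kronecker tensor act on $u\in S^m$ by
\begin{gather*}
(j_xu)_{i_1\dots i_{m-1}}=x^au_{i_1\dots i_{m-1}a},\qquad
(ju)_{i_1\dots i_{m-2}}=\delta^{ab}u_{i_1\dots i_{m-2}ab},\\
\langle iu,v^{m+2}\rangle=|v|^2\langle u,v^m\rangle.
\end{gather*}
In particular, for a unit vector $\xi$,
\begin{equation}
j_x\xi^l=\langle x,\xi\rangle\,\xi^{l-1}\quad(l\ge1),\qquad
\langle i^qj^q\xi^l,v^l\rangle=|v|^{2q}\langle\xi,v\rangle^{l-2q}\quad(0\le 2q\le l).
\label{2.1}
\end{equation}

\subsection{Tensor fields}
By $\mathcal S(\R^n;S^m)$ we denote the Schwartz space of $S^m$-valued functions. The Fourier transform
\[
\mathcal Ff(y)=\widehat f(y)=(2\pi)^{-n/2}\int_{\R^n}e^{-\mathrm i\langle y,x\rangle}f(x)\dd x
\]
acts on each component and extends to tempered distributions. We set $(-\Delta)^{1/2}u=\mathcal F^{-1}(|y|\widehat u)$. This operator will be applied only to fields $u$ for which $\widehat u$ is an integrable function.

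\subsection{Inner derivative and divergence}
For a smooth $S^m$-valued field $u$, the symmetrized derivative $du$ and the divergence are given by
\begin{equation}
\langle du,v^{m+1}\rangle=\langle v,\partial_x\rangle\langle u,v^m\rangle,\qquad
(\dv u)_{i_1\dots i_{m-1}}=\frac{\partial u_{i_1\dots i_{m-1}a}}{\partial x_a},
\label{2.2}
\end{equation}
where $\langle v,\partial_x\rangle$ is the derivative in $x$ along the vector $v$.

\subsection{Normal operators}
The function \eqref{1.1} is defined on the manifold $T\Sn=\{(x,\xi):|\xi|=1,\ x\in\xi^\perp\}$. We equip this manifold with the measure $\mathrm dx\dd\xi$, where $\mathrm dx$ is the Lebesgue measure on $\xi^\perp$ and $\mathrm d\xi$ is the surface measure on $\Sn$. For fixed $\xi$, the map $(x',t)\mapsto x=x'+t\xi$ from $\xi^\perp\times\R$ to $\R^n$ preserves measure, and $t=\langle x,\xi\rangle$. Hence the formal $L^2$-adjoint of $I_m^k$ is
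\begin{equation}
(I_m^k)^*\varphi(x)=\int_{\Sn}\langle x,\xi\rangle^k\,\varphi(x-\langle x,\xi\rangle\xi,\xi)\,\xi^m\dd\xi.
\label{2.3}
\end{equation}
The normal operator $N_m^k=(I_m^k)^*I_m^k$ maps $\mathcal S(\R^n;S^m)$ to $C^\infty(\R^n;S^m)$.

\section{The inversion formula}

Double factorials are defined by $(-1)!!=0!!=1$ and $l!!=l\,(l-2)!!$ for $l\ge1$.

\begin{theorem}[{\cite[Theorem 3.1]{JKKS}}]\label{Th3.1}
Let $m\ge0$ and $n\ge2$. Every $f\in\mathcal S(\R^n;S^m)$ satisfies
\begin{equation}
f=(-\Delta)^{1/2}\sum_{k=0}^mD_{m,n}^k(N_m^kf).
\label{3.1}
\end{equation}
Here $D_{m,n}^k$ is the differential operator of order $m+k$ on $C^\infty(\R^n;S^m)$ given by
\begin{equation}
\begin{aligned}
D_{m,n}^k&=c_{m,n}^k\sum_{p=k}^m(n+2m-2p-3)!!\\
&\qquad\times\sum_{q=0}^{\min(p,m-p,p-k)}
\frac{(-1)^q}{2^q\,q!\,(m-p-q)!\,(p-k-q)!}\,d^{p-q}\,i^q\,j^q\,j_x^{p-k-q}\dv^k,
\end{aligned}
\label{3.2}
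\end{equation}
and
\begin{equation}
c_{m,n}^k=\frac{(-1)^k}{(k!)^2}\,
\frac{2^{m-2}\,\Gamma\big(\frac{2m+n-1}2\big)}{\pi^{(n+1)/2}\,(n+2m-3)!!}.
\label{3.3}
\end{equation}
\end{theorem}

The derivatives of order $m+k$ in \eqref{3.2} come from the single term with $p=m$ and $q=0$.

We outline the proof. From now on, $m\ge0$, $n\ge2$ and $f\in\mathcal S(\R^n;S^m)$ are fixed. Put
\[
Rf(x)=2\int_{\R^n}|z|^{1-n}f(x+z)\dd z,\qquad
c_n=\frac{\Gamma\big(\frac{n-1}2\big)}{4\pi^{(n+1)/2}},
\]
so that $c_nRf$ is the Riesz potential of order one, taken componentwise. We shall establish the pointwise identity
\begin{equation}
\sum_{k=0}^mD_{m,n}^k(N_m^kf)=c_nRf.
\label{3.4}
\end{equation}
Its two sides are linked by the fields $M_r\in C^\infty(\R^n;S^{m-r})$ defined by
\begin{equation}
M_r(x)=\int_{\Sn}\int_{\R}\frac{(-t)^r}{r!}\,\langle f(x+t\xi),\xi^m\rangle\,\xi^{m-r}\dd t\dd\xi
\qquad(0\le r\le m).
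\label{3.5}
\end{equation}
In Section 4 we express $M_r$ through the data, and in Section 5 we express $Rf$ through $M_0,\dots,M_m$. In Section 6 the first expression is substituted into the second.

\section{Normal operator}

The next statement moves the origin on each line from the point nearest to $0$ to the point $x$. Both steps of its proof are known: see \cite[Section 2.3]{AKS} for the divergence of $N_m^kf$ and \cite[formula (2.4)]{KMSS} for the change of origin. The sum in \eqref{4.1} also occurs in \cite[Proposition 4.4]{AKS}.

\begin{proposition}\label{P4.1}
For $0\le r\le m$,
\begin{equation}
M_r=\sum_{k=0}^r\frac{(-1)^k}{(k!)^2\,(r-k)!}\,j_x^{r-k}\dv^kN_m^kf.
\label{4.1}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{2.3}, we have $N_m^kf(x)=\int_{\Sn}\langle x,\xi\rangle^k\varphi_k(x,\xi)\,\xi^m\dd\xi$ with the smooth function
\[
\varphi_k(x,\xi)=I_m^kf(x-\langle x,\xi\rangle\xi,\xi)
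=\int_{\R}\big(t+\langle x,\xi\rangle\big)^k\langle f(x+t\xi),\xi^m\rangle\dd t.
\]
For any scalar function $\psi(x)$, we have $\dv(\psi\,\xi^l)=\big(\langle\xi,\partial_x\rangle\psi\big)\,\xi^{l-1}$. Moreover, $\langle\xi,\partial_x\rangle\varphi_k=0$ and $\langle\xi,\partial_x\rangle\langle x,\xi\rangle=1$. Therefore $\dv^kN_m^kf=k!\int_{\Sn}\varphi_k\,\xi^{m-k}\dd\xi$, and \eqref{2.1} gives
\[
j_x^{r-k}\dv^kN_m^kf(x)
=k!\int_{\Sn}\int_{\R}\langle x,\xi\rangle^{r-k}\big(t+\langle x,\xi\rangle\big)^k
\langle f(x+t\xi),\xi^m\rangle\,\xi^{m-r}\dd t\dd\xi.
\]
Now \eqref{4.1} follows from the binomial formula
\[
\sum_{k=0}^r\frac{(-1)^k}{k!\,(r-k)!}\,\langle x,\xi\rangle^{r-k}\big(t+\langle x,\xi\rangle\big)^k=\frac{(-t)^r}{r!}.
\qedhere
\]
\end{proof}

\section{Riesz potential}

The following proposition is the main step.

\begin{proposition}\label{P5.1}
We have
\begin{equation}
Rf=\sum_{\substack{r,q\ge0\\ r+2q\le m}}a_{m-r,q}\,d^r\,i^q\,j^qM_r,
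\qquad\text{where}\quad
a_{l,q}=\frac{(-1)^q\,(n+2l-2q-3)!!}{2^q\,q!\,(l-2q)!\,(n-3)!!}.
\label{5.1}
\end{equation}
\end{proposition}

\begin{proof}
Fix $v\in\R^n$, write $\partial=\langle v,\partial_z\rangle$, and put $F(z)=|z|^{1-n}f(x+z)$. Since $\partial^mz^m=m!\,v^m$, integrating by parts $m$ times gives
\begin{equation}
\langle Rf(x),v^m\rangle
=\frac2{m!}\int_{\R^n}\langle F,\partial^mz^m\rangle\dd z
=\frac2{m!}\int_{\R^n}\langle(-\partial)^mF,z^m\rangle\dd z,
\label{5.2}
\end{equation}
where derivatives are taken pointwise for $z\ne0$. To justify this, integrate over $|z|>\varepsilon$ and let $\varepsilon\to0$. The field $\partial^lF$ decays rapidly at infinity and is $O(|z|^{1-n-l})$ at the origin. So each intermediate integrand $\langle\partial^lF,\partial^{m-l}z^m\rangle$ is $O(|z|^{1-n})$ at the origin and is integrable. Each boundary integrand $\langle\partial^lF,\partial^{m-l-1}z^m\rangle$, $0\le l<m$, is $O(\varepsilon^{2-n})$ on the sphere $|z|=\varepsilon$ and contributes $O(\varepsilon)$.

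Let $P_l(z)=\frac1{l!}(-\partial)^l|z|^{1-n}$, which is the coefficient of $s^l$ in the Taylor series of $|z-sv|^{1-n}$ at $s=0$. We apply the Leibniz formula to $(-\partial)^mF$. On $f(x+z)$ the operator $\partial$ acts as $\langle v,\partial_x\rangle$, so \eqref{5.2} becomes
\[
\langle Rf(x),v^m\rangle
=2\sum_{r=0}^m\frac{(-1)^r}{r!}\,\langle v,\partial_x\rangle^r
\int_{\R^n}P_{m-r}(z)\,\langle f(x+z),z^m\rangle\dd z.
\]
The $x$-derivatives may be taken outside the integral because $P_{m-r}(z)z^m$ is locally integrable and grows at most polynomially.

Next we use polar coordinates in the form $2\int_{\R^n}g(z)\dd z=\int_{\Sn}\int_{\R}g(t\xi)|t|^{n-1}\dd t\dd\xi$. By the definition of $P_l$, we have $P_l(t\xi)=|t|^{1-n}t^{-l}P_l(\xi)$ for real $t\ne0$. Hence
\begin{equation}
\langle Rf(x),v^m\rangle
=\sum_{r=0}^m\langle v,\partial_x\rangle^r
\int_{\Sn}\int_{\R}\frac{(-t)^r}{r!}\,\langle f(x+t\xi),\xi^m\rangle\,P_{m-r}(\xi)\dd t\dd\xi.
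\label{5.3}
\end{equation}

It remains to compute $P_l$ on the unit sphere; this is the classical expansion that generates the Gegenbauer polynomials. For $|\xi|=1$ and small $s$, the binomial series gives
\[
|\xi-sv|^{1-n}=\big(1-2s\langle\xi,v\rangle+s^2|v|^2\big)^{-\frac{n-1}2}
=\sum_{b=0}^\infty\frac{(n+2b-3)!!}{(n-3)!!\,b!}\Big(s\langle\xi,v\rangle-\frac{s^2|v|^2}2\Big)^b.
\]
The power $s^l$ arises when $b=l-q$ and the second summand in the last bracket is chosen $q$ times. Thus, by \eqref{2.1},
\[
P_l(\xi)=\sum_{0\le2q\le l}a_{l,q}\,|v|^{2q}\langle\xi,v\rangle^{l-2q}
=\sum_{0\le2q\le l}a_{l,q}\,\langle i^qj^q\xi^l,v^l\rangle.
\]
Inserting this into \eqref{5.3} and using \eqref{3.5} and \eqref{2.2}, we get
\[
\langle Rf,v^m\rangle
=\sum_{r+2q\le m}a_{m-r,q}\,\langle v,\partial_x\rangle^r\langle i^qj^qM_r,v^{m-r}\rangle
=\sum_{r+2q\le m}a_{m-r,q}\,\langle d^ri^qj^qM_r,v^m\rangle.
\]
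Since $v$ is arbitrary, \eqref{5.1} follows.
\end{proof}

We also need the classical Fourier description of the Riesz potential \cite[Chapter V, \S1]{St}. We recall its standard proof, which fixes the constant.

\begin{lemma}\label{L5.2}
The field $|y|^{-1}\widehat f(y)$ is integrable, and $c_nRf=\mathcal F^{-1}\big(|y|^{-1}\widehat f\,\big)$. Consequently, $(-\Delta)^{1/2}(c_nRf)$ is well defined and equals $f$.
\end{lemma}

\begin{proof}
Integrability holds because $n\ge2$. The formula for the Fourier transform of a Gaussian gives, for $s>0$,
\[
\int_{\R^n}e^{-s|z|^2}f(x+z)\dd z=(\pi/s)^{n/2}\,\mathcal F^{-1}\big(e^{-|y|^2/(4s)}\widehat f\,\big)(x).
\]
Multiply by $s^{(n-3)/2}$ and integrate over $s>0$. Since
\[
\int_0^\infty s^{(n-3)/2}e^{-s|z|^2}\dd s=\Gamma\Big(\frac{n-1}2\Big)|z|^{1-n},\qquad
\int_0^\infty s^{-3/2}e^{-|y|^2/(4s)}\dd s=\frac{2\sqrt\pi}{|y|},
\]
Fubini's theorem applies on both sides and yields $\frac12\Gamma\big(\frac{n-1}2\big)Rf=2\pi^{(n+1)/2}\mathcal F^{-1}\big(|y|^{-1}\widehat f\,\big)$.
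\end{proof}

\section{Proof of Theorem \ref{Th3.1}}

The relation $\Gamma(s+1)=s\Gamma(s)$ gives $2^m\Gamma\big(\frac{2m+n-1}2\big)=\frac{(n+2m-3)!!}{(n-3)!!}\,\Gamma\big(\frac{n-1}2\big)$. Hence \eqref{3.3} reads
\[
c_{m,n}^k=\frac{(-1)^k}{(k!)^2}\,\frac{c_n}{(n-3)!!}.
\]
Substituting \eqref{4.1} into \eqref{5.1}, we therefore obtain
\[
c_nRf=\sum_{k=0}^mc_{m,n}^k\sum_{\substack{r\ge k,\ q\ge0\\ r+2q\le m}}
\frac{(-1)^q\,(n+2m-2r-2q-3)!!}{2^q\,q!\,(m-r-2q)!\,(r-k)!}\,
d^r\,i^q\,j^q\,j_x^{r-k}\dv^kN_m^kf.
\]
Put $p=r+q$. The range of the inner sum becomes $k\le p\le m$, $0\le q\le\min(m-p,p-k)$, and the inequality $q\le p$ then holds automatically. Comparison with \eqref{3.2} shows that the $k$th term of the outer sum is $D_{m,n}^k(N_m^kf)$. This proves \eqref{3.4}. By Lemma \ref{L5.2}, the operator $(-\Delta)^{1/2}$ can be applied to \eqref{3.4}, and the result is \eqref{3.1}. \qed

\begin{thebibliography}{JKKS24b}

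\bibitem[AKS22]{AKS}
D.~Agrawal, V.~P. Krishnan, and S.~K. Sahoo.
Unique continuation results for certain generalized ray transforms of symmetric tensor fields.
\emph{J. Geom. Anal.}, 32, 2022. arXiv:2203.01809.

\bibitem[IKS23]{IKS}
J.~Ilmavirta, P.-Z. Kow, and S.~K. Sahoo.
Unique continuation for the momentum ray transform.
arXiv:2304.00327, 2023.

\bibitem[JKKS24a]{JKKS}
S.~R. Jathar, M.~Kar, V.~P. Krishnan, and V.~A. Sharafutdinov.
Normal operators for momentum ray transforms, I: The inversion formula.
\emph{J. Fourier Anal. Appl.}, 30, Paper No.~58, 2024. arXiv:2401.00791.

\bibitem[JKKS24b]{JKKS2}
S.~R. Jathar, M.~Kar, V.~P. Krishnan, and V.~A. Sharafutdinov.
Normal operators for momentum ray transforms, II: Saint Venant operator.
arXiv:2408.08085, 2024.

\bibitem[KMSS19]{KMSS}
V.~P. Krishnan, R.~Manna, S.~K. Sahoo, and V.~A. Sharafutdinov.
Momentum ray transforms.
\emph{Inverse Probl. Imaging}, 13, 2019. arXiv:1808.00768.

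\bibitem[Sha94]{Sh}
V.~A. Sharafutdinov.
\emph{Integral Geometry of Tensor Fields}.
VSP, Utrecht, 1994.

\bibitem[Ste70]{St}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
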